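\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{Graphs of nonseparating curves and finite covers:\\ quasiconvexity independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
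Rasmussen proved that, for a degree $k$ cover of surfaces of finite positive genus, the lifts of nonseparating curves are quasiconvex in the nonseparating curve graph of the cover. His constant is quadratic in $k$. We remove the dependence on the degree. The constant is universal if the base has genus at least two or the cover is regular. For the remaining covers it is bounded in terms of the genus of the cover alone, and it is also $o(\log k)$. Infinitely many punctures are allowed. Our main tool is an estimate for the distance from a nonseparating $2k$-corn to a geodesic, which improves the known quadratic bound to the optimal order $\log k$.
\end{abstract}

\section{Introduction}

This paper concerns the way in which the nonseparating curves of a surface sit among those of a finite cover. Throughout, $S$ is an orientable surface with $0<\genus(S)<\infty$ and any number of punctures, finite or infinite. The \emph{nonseparating curve graph} $\NS(S)$ has one vertex for each isotopy class of nonseparating simple closed curves. Edges record disjointness, except in genus one, where they record intersection number at most one. Rasmussen showed in \cite{R1} that these graphs are Gromov hyperbolic with a common constant.

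Given a cover $\pi:\tilde S\to S$ of finite degree $k$ between two such surfaces, let $Y_\pi\subset\NS(\tilde S)$ be the full subgraph spanned by the lifts of nonseparating curves. By \cite[Theorem 1.1]{R2}, the subgraph $Y_\pi$ is $F(k)$-quasiconvex, and the proof gives $F(k)=O(k^2)$. It is also shown there that $Y_\pi$ is unbounded and, for a nontrivial cover, not coarsely dense. We prove that the degree may be removed from the constant. A constant is called \emph{universal} if it depends on no data at all.

\begin{thm}\label{main}
There is a universal constant $F$ for which the following holds. Let $\pi:\tilde S\to S$ be a cover of degree $k<\infty$ between orientable surfaces of finite positive genus, of finite or infinite type, and put $h=\genus(\tilde S)$.
\begin{enumerate}[(i)]
\item If $\genus(S)\geq2$, or if $\pi$ is regular, then $Y_\pi$ is $F$-quasiconvex.
\item In all cases $Y_\pi$ is quasiconvex with constant
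\[F\cdot\min\{\,2^{16h},\ 1+\log_{2h}k\,\}.\]
\end{enumerate}
\end{thm}

The first bound in (ii) involves neither the degree nor the punctures. If one wants a function of $k$ alone, then (ii) gives $F(k)=O(\log k/\log\log\log k)$: use the first bound when $2^{16h}\leq\sqrt{\log k}$ and the second otherwise.

The theorem has a consequence for the usual curve graph $\C(S)$.

\begin{cor}\label{closed}
For any finite cover $\tilde S\to S$ of closed orientable surfaces of genus at least two, the lifts of essential simple closed curves form a quasiconvex subset of $\C(\tilde S)$, with a universal constant.
\end{cor}

Our main tool concerns $2k$-corns, the simple closed curves made of $k$ arcs of a curve $a$ and $k$ arcs of a curve $b$. By \cite[Theorem 1.4]{R2}, the nonseparating ones lie within $O(k^2)$ of a geodesic from $a$ to $b$. We determine the correct order.

\begin{thm}\label{cornthm}
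Let $S$ have genus $g$, let $a,b$ be vertices of $\NS(S)$, and let $k\geq1$. The set of nonseparating $2l$-corns between $a$ and $b$ with $l\leq k$ is at Hausdorff distance at most
\[4\log_{2g}k+C'\]
from every geodesic $[a,b]$, where $C'$ is universal. In genus one, no bound of order $o(\log k)$ holds for all surfaces.
\end{thm}

\subsection{Earlier work and a remaining question}

Rafi--Schleimer \cite{RS} proved that a finite cover of finite type surfaces induces a quasi-isometric embedding of curve graphs. Tang \cite{Tang} gave a second proof, which Aougab--Patel--Taylor \cite{APT} made effective. The constants of the embedding necessarily grow with the degree, so Corollary \ref{closed} does not follow from these results and the Morse Lemma. For nonseparating curve graphs, lifting need not be a quasi-isometric embedding at all \cite[Section 6]{R2}.

Bicorns were introduced by Przytycki--Sisto \cite{PS}. The use of homology to find nonseparating bicorns is due to Rasmussen, as is the strategy of lifting bicorns to $2k$-corns, which we follow in Section \ref{coversec}. Hempel \cite{Hempel} bounded distance in $\C(S)$ by the logarithm of the intersection number. Aougab \cite{Aougab} and Bowditch \cite{Bowditch} showed that the base of the logarithm may be taken to grow with the complexity of $S$, and used this to obtain universal constants. Our Proposition \ref{key} is an estimate of this kind in which one counts arcs, each of which may contain arbitrarily many intersection points.

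In genus one, lifts of geodesics can stray far from geodesics (Remark \ref{stray}), so a different argument is needed. Ours uses a theorem of Vorobets \cite{Vorobets} on wide cylinders in translation surfaces, which Tang--Webb \cite{TW} applied earlier to curve graphs.

We do not know whether the constant is universal for irregular covers of genus one surfaces. The term $2^{16h}$ comes only from Vorobets' theorem, and by Theorem \ref{genusone} a version of his theorem with polynomial dependence on the genus would give a universal constant in all cases. The same obstacle lies behind \cite[Question 1]{TW}.

\subsection{Organization}

Section \ref{background} fixes notation and states the results that we quote. Section \ref{cornsec} proves the upper bound in Theorem \ref{cornthm}. Section \ref{coversec} applies it to covers, which settles the case $\genus(S)\geq2$ and gives Corollary \ref{closed}. Section \ref{torussec} treats genus one and completes the proof of Theorem \ref{main}. The lower bound in Theorem \ref{cornthm} is proved in Section \ref{sharpsec}.

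\section{Background}\label{background}

\subsection{Hyperbolic metric spaces}

Edges of graphs have length one. We write $[u,v]$ for a geodesic and $B_r(Y)$ for the closed $r$-neighborhood of $Y$. A geodesic space is \emph{$\delta$-hyperbolic} if each side of each geodesic triangle lies in the $\delta$-neighborhood of the other two. In such a space,
\begin{equation}\label{fellow}
d(u,u')\leq1\text{ and }d(v,v')\leq1\quad\Longrightarrow\quad[u',v']\subset B_{2\delta+1}([u,v]).
\end{equation}
A subset $Y$ is \emph{$r$-quasiconvex} if all geodesics with endpoints in $Y$ lie in $B_r(Y)$. For a subgraph it suffices to consider geodesics between vertices.

\begin{lem}\label{shadow}
Let $u=x_0,x_1,\ldots,x_N=v$ be points of $B_R([u,v])$ with $d(x_i,x_{i+1})\leq R$ for all $i$. Then $[u,v]\subset B_{3R}(\{x_0,\ldots,x_N\})$.
\end{lem}

\begin{proof}
Pick $z_i\in[u,v]$ within $R$ of $x_i$, with $z_0=u$ and $z_N=v$. The subsegments between consecutive $z_i$ cover $[u,v]$ and have length at most $3R$. So every point of $[u,v]$ is within $3R/2+R$ of some $x_i$.
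\end{proof}

\subsection{Surfaces, curves, and covers}

Surfaces are connected and orientable, have finite positive genus, and have no boundary. As in \cite{R2} we leave aside the closed torus, for which Theorem \ref{main} is trivial because every curve is isotopic to a lift. We fix a complete hyperbolic metric of the first kind on $S$ and pull it back to any cover.

A \emph{curve} is a piecewise smooth simple closed curve. We use the same letter for a nonseparating curve and for the vertex it represents, but curves are geodesic only when we say so. The end compactification $\overline S$ is a closed surface of the same genus as $S$. A curve in $S$ is nonseparating exactly when its class in $H_1(\overline S;\Q)$ is nonzero.

Two nonseparating curves which cross at most once are at distance at most $2$. In genus one this holds by definition. In higher genus, two curves crossing once fill a one-holed torus, whose complement has positive genus.

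A \emph{lift} of a curve is a component of its preimage. Lifts of nonseparating curves are nonseparating \cite[Lemma 6.1]{R2}.

\begin{const}\label{closing}
Let $\pi:\tilde S\to S$ have degree $k$ and let $K\subset S$ be compact. Choose a compact connected subsurface $X\subset\tilde S$ of full genus which contains an entire fiber of $\pi$. Then choose a compact connected subsurface $V\subset S$ of full genus with $K\cup\pi(X)$ in its interior. Every component of $\tilde V=\pi^{-1}(V)$ meets $X$, so $\tilde V$ is connected and has full genus. Collapsing each boundary component of $V$ and of $\tilde V$ to a point gives a degree $k$ branched cover
\[\Sigma\to T\]
of closed surfaces, with $\genus(\Sigma)=\genus(\tilde S)$ and $\genus(T)=\genus(S)$. We regard the interior of $V$ as the complement in $T$ of finitely many \emph{added points}, and give $T$ a compatible smooth structure. A curve in the interior of $V$ which is nonseparating in $T$ is nonseparating in $S$. The same holds for $\tilde V$, $\Sigma$ and $\tilde S$.
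\end{const}

\subsection{Bicorns}

A \emph{bicorn} between curves $a$ and $b$ is a curve formed by one arc of $a$ and one arc of $b$ meeting only at their endpoints. For vertices $a,b$ of $\NS(S)$, let $\B(a,b)$ consist of $a$, $b$, and the nonseparating bicorns between their geodesic representatives.

\begin{thm}[{Rasmussen, \cite[Theorem 1.1 and Corollary 1.2]{R1}, \cite[Corollary 2.17]{R2}}]\label{ras}
There are universal constants $\delta$ and $C$ such that $\NS(S)$ is $\delta$-hyperbolic and, for all vertices $a$ and $b$:
\begin{enumerate}[(i)]
\item $\B(a,b)$ is at Hausdorff distance at most $C$ from every geodesic $[a,b]$;
\item there is a sequence from $a$ to $b$ in $\B(a,b)$ whose consecutive terms are at distance at most $5$.
\end{enumerate}
\end{thm}

By a \emph{multicurve} we mean a finite nonempty union of disjoint nonseparating simple closed geodesics. Let $A$ and $B$ be multicurves. A curve in $A\cup B$ is a \emph{$2l$-corn} between them if it consists of $l$ arcs of $A$ alternating with $l$ arcs of $B$. These arcs are its \emph{$A$-sides} and \emph{$B$-sides}. We count the components of $A$ and of $B$ as $0$-corns, so every curve in $A\cup B$ is a $2l$-corn for some $l\geq0$.

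\subsection{Translation surfaces}

A \emph{cylinder of width $w$} in a closed translation surface is an embedded flat annulus $(\R/L\Z)\times(0,w)$ containing no singular point. Its \emph{circumference} is $L$.

\begin{thm}[{Vorobets, \cite[Theorem 1.3]{Vorobets}}]\label{vor}
Let $\Sigma$ be a translation surface with at least one singular or marked point, and let $2\pi m$ be the sum of the cone angles at these points. Then $\Sigma$ contains a cylinder of area at least $\area(\Sigma)/m$ and circumference at most $2^{2^{4m}}\sqrt{\area(\Sigma)}$.
\end{thm}

Call $W\geq1$ a \emph{width constant for genus $h$} if every translation surface $\Sigma$ of genus $h$ contains a cylinder of width at least $\sqrt{\area(\Sigma)}/W$. We may take $m=1$ if $h=1$, and $m\leq4h-4$ otherwise. Since $m2^{2^{4m}}\leq 2^{2^{4m+1}}$, Theorem \ref{vor} shows that $2^{2^{16h}}$ is a width constant for genus $h$.

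\section{Nonseparating $2k$-corns are logarithmically close to geodesics}\label{cornsec}

In this section $g=\genus(S)$. For $n\geq1$ put
\[\lambda_g(n)=4\lceil\log_{2g}n\rceil+4.\]

\begin{defn}
The \emph{rank} $\rk(Z)$ of a subset $Z\subset S$ is the dimension of the image of $H_1(Z;\Q)$ in $H_1(\overline S;\Q)$.
\end{defn}

\begin{lem}\label{rank}
Let $Z\subset S$ be a finite embedded graph.
\begin{enumerate}[(i)]
\item If $\rk(Z)<2g$, then some nonseparating curve is disjoint from $Z$.
\item If $\rk(Z\setminus\{p\})<2g$ for a point $p$ interior to an edge, then any two nonseparating curves contained in $Z$ are at distance at most $4$.
\end{enumerate}
\end{lem}

\begin{proof}
The ends of $S$ lie in finitely many disjoint disks of $\overline S$ which miss $Z$. So a curve in $\overline S$ can be isotoped into $S$ without being changed near $Z$, and we may work in $\overline S$.

(i) With rational coefficients, the restriction $H^1(\overline S)\to H^1(Z)$ has nonzero kernel. By Poincar\'e--Lefschetz duality this kernel corresponds to the image of $H_1(\overline S\setminus Z)$ in $H_1(\overline S)$. The first homology of $\overline S\setminus Z$ is generated by simple closed curves, so one of these is nonseparating in $\overline S$.

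(ii) It is enough to find a nonseparating curve crossing $Z$ at most once, since it is then within distance $2$ of every nonseparating curve in $Z$. By (i) we may assume that $\rk(Z)>\rk(Z\setminus\{p\})$. Let $e$ be the edge containing $p$.

Suppose that the two sides of $e$ lie in different components of $\overline S\setminus Z$. The oriented boundary of one of them is a cycle in $Z$ which is null-homologous in $\overline S$ and has coefficient $\pm1$ on $e$. By subtracting multiples of it, we can remove $e$ from any cycle of $Z$ without changing the class in $\overline S$. This contradicts our assumption on the ranks.

Both sides of $e$ therefore lie in the same component, and there is a curve crossing $Z$ only at $p$. Since the ranks differ, some cycle of $Z$ has nonzero coefficient on $e$. Our curve has nonzero algebraic intersection with that cycle, so it is nonseparating.
\end{proof}

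The next proposition is the basis of all our estimates. It does not require minimal position.

\begin{prop}\label{key}
Let $x$ and $c$ be transverse nonseparating curves. Let $I_1,\ldots,I_n$, with $n\geq1$, be disjoint closed arcs of $c$ whose union contains $x\cap c$. Then there is a nonseparating curve $y$ with
\[d(y,c)\leq\lambda_g(n)\]
such that either $y=x$, or $y$ is a bicorn formed by an arc of $x$ and an arc of some $I_j$.
\end{prop}

The proof has three steps. We first attach a curve to every family of arcs as in the statement. We then show that filling in $2g-1$ of the gaps between the arcs produces only nearby curves. Finally we merge the arcs, $2g$ at a time, until a single arc remains.

\begin{proof}
Call a finite nonempty family $\I$ of disjoint closed arcs of $c$ a \emph{system} if its union contains $x\cap c$. Its \emph{gaps} are the components of $c\setminus\bigcup\I$. Parametrize $x$ by $[0,1]$ so that $x(0)=x(1)\notin c$, and write $x_t=x([0,t])$.

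\medskip\noindent\textbf{Step 1 --- The curve attached to a system}

For an arc $I$ of a system $\I$, the function $t\mapsto\rk(x_t\cup I)$ is a nondecreasing, right-continuous step function. It vanishes at $0$, is positive at $1$, and can jump only when $x(t)\in I$ or $t=1$. Let $t=t(\I)>0$ be the least time at which it is positive for some $I\in\I$, and choose such an $I$.

If $t=1$, put $y(\I)=x$. Otherwise $x(t)\in I$. Since $x_t\cup I$ is not a tree, there is a last time $t_0<t$ with $x(t_0)\in I$. Let $y(\I)$ be the bicorn formed by $x([t_0,t])$ and the subarc of $I$ with the same endpoints. The group $H_1(x_t\cup I)$ is generated by this bicorn and $H_1(x_{t_0}\cup I)$, and $\rk(x_{t_0}\cup I)=0$. Hence the bicorn is nonseparating. In either case $y(\I)\subset x_t\cup I$.

\medskip\noindent\textbf{Step 2 --- Filling in gaps}

Let $t=t(\I)$, let $G$ be a union of at most $2g-1$ gaps of $\I$, and put
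\[Z=x_t\cup\bigcup\I\cup G.\]
We claim that any two nonseparating curves in $Z$ are at distance at most $4$.

Choose $0<t_1<t_2<t$ such that $x([t_1,t))$ misses $c$, and let $p=x(t_2)$. The point $x(t)$ lies in $\bigcup\I$ or equals $x(0)$. Therefore $Z\setminus\{p\}$ deformation retracts onto $x_{t_1}\cup\bigcup\I\cup G$. The graphs $x_{t_1}\cup I$ for $I\in\I$ have rank zero, and any two of them meet exactly in the arc $x_{t_1}$. By the Mayer--Vietoris sequence their union has rank zero. Each gap is an open arc disjoint from this union, so adding it raises the rank by at most one. Thus $\rk(Z\setminus\{p\})\leq2g-1$, and Lemma \ref{rank}(ii) proves the claim.

\medskip\noindent\textbf{Step 3 --- Merging}

Suppose that $\I$ has $m>1$ arcs. Divide them into $\lceil m/(2g)\rceil$ blocks, each consisting of at most $2g$ consecutive arcs. Join the arcs of each block into a single arc by adding the gaps between them. This gives a system $\I'$ with $t(\I')\leq t(\I)$. The curve $y(\I')$ lies in $x_{t(\I)}\cup J$ for a single $J\in\I'$, and $J$ contains at most $2g-1$ gaps of $\I$. Step 2 gives $d(y(\I),y(\I'))\leq4$.

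Start with $\I=\{I_1,\ldots,I_n\}$ and put $y=y(\I)$. After $\lceil\log_{2g}n\rceil$ mergers we reach a system $\I''$ with one arc and one gap. Taking $G$ to be that gap, Step 2 gives $d(y(\I''),c)\leq4$. Adding up the distances proves the proposition.
\end{proof}

\begin{cor}\label{intersection}
Two transverse nonseparating curves meeting in at most $n$ points, where $n\geq1$, are at distance at most $\lambda_g(n)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{key} with arcs containing at most one intersection point each. No bicorn can be formed from such an arc, so $y=x$.
\end{proof}

\begin{cor}\label{corns}
Let $A$ and $B$ be multicurves with components $a$ and $b$ respectively, and let $n\geq1$. If $c$ is a nonseparating $2l$-corn between $A$ and $B$ with $l\leq n$, then for every geodesic $[a,b]$,
\[d(c,[a,b])\leq\lambda_g(n)+C+2\delta+1.\]
\end{cor}

\begin{proof}
If $l=0$, then $c$ is within distance one of $a$ or $b$. Otherwise let $x$ be a parallel copy of $a$, very close to $a$ and disjoint from $A$. Then $x\cap c$ lies in the $B$-sides of $c$, and we apply Proposition \ref{key} to these $l$ arcs. If $y=x$ we are done. If not, $y$ is a bicorn between $x$ and a component $b'$ of $B$. An ambient isotopy preserving $b'$ carries $x$ to $a$, so $y\in\B(a,b')$. Now use Theorem \ref{ras}(i) and \eqref{fellow}.
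\end{proof}

Since $[a,b]\subset B_C(\B(a,b))$, this proves the upper bound in Theorem \ref{cornthm}, with $C'=C+2\delta+9$.

\section{Finite covers}\label{coversec}

From now on $\pi:\tilde S\to S$ is a cover of degree $k<\infty$, and $h=\genus(\tilde S)$.

\begin{thm}\label{liftgeo}
There is a universal constant $F_1$ with the following property. Let $\tilde a,\tilde b$ be lifts of vertices $a,b$ of $\NS(S)$. For any geodesics $[a,b]$ and $[\tilde a,\tilde b]$, the set of lifts of vertices of $[a,b]$ is at Hausdorff distance at most $F_1(1+\log_{2h}k)$ from $[\tilde a,\tilde b]$. In particular $Y_\pi$ is quasiconvex with this constant.
\end{thm}

\begin{proof}
Put $\lambda=\lambda_h(k)$, so that $4\leq\lambda\leq8(1+\log_{2h}k)$. Lifts of equal or adjacent vertices have intersection number at most $k$. By Corollary \ref{intersection}, any lifts $\tilde u,\tilde v$ of any vertices $u,v$ therefore satisfy
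\begin{equation}\label{lipschitz}
d(\tilde u,\tilde v)\leq\lambda\max\{1,d(u,v)\}.
\end{equation}

Take $a$ and $b$ to be geodesic, and let $\tilde\B$ be the set of lifts of elements of $\B(a,b)$. Each element of $\tilde\B$ is a nonseparating $2l$-corn between $\pi^{-1}(a)$ and $\pi^{-1}(b)$ with $l\leq k$. By Corollary \ref{corns}, $\tilde\B\subset B_R([\tilde a,\tilde b])$, where $R=5\lambda+C+2\delta+1$.

Choose a lift of each term of the sequence in Theorem \ref{ras}(ii), beginning with $\tilde a$ and ending with $\tilde b$. By \eqref{lipschitz} consecutive lifts are within $R$ of each other, so Lemma \ref{shadow} gives $[\tilde a,\tilde b]\subset B_{3R}(\tilde\B)$. Finally, by Theorem \ref{ras}(i) and \eqref{lipschitz}, the set $\tilde\B$ is at Hausdorff distance at most $(C+1)\lambda$ from the set of lifts of vertices of $[a,b]$.
\end{proof}

\begin{cor}\label{universal}
Suppose that $\genus(S)\geq2$, or that $\pi$ is regular and $h\geq2$. Then the Hausdorff distance in Theorem \ref{liftgeo} is at most $3F_1$, and $Y_\pi$ is $3F_1$-quasiconvex.
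\end{cor}

\begin{proof}
Apply the Riemann--Hurwitz formula to the branched cover $\Sigma\to T$ of Construction \ref{closing}. If $\genus(S)\geq2$, it gives $2h-2\geq2k$. If $\genus(S)=1$ and $h\geq2$, there is a branch point. When $\pi$ is regular, every point above it is ramified, so it has at most $k/2$ preimages and $2h-2\geq k/2$. In both cases $k\leq4h\leq(2h)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Every essential curve on $S$ can be made disjoint from a nonseparating one. So any two lifts $u,v$ of essential curves are within distance one in $\C(\tilde S)$ of vertices $\tilde a,\tilde b$ of $Y_\pi$.

Join $\tilde a$ to $\tilde b$ by a geodesic of $\C(\tilde S)$. If an interior vertex is separating, its two neighbors intersect and so lie on the same side of it. The other side has positive genus because $\tilde S$ is closed, and we replace the vertex by a nonseparating curve on that side. Repeating this, we obtain a path which is a geodesic of both $\C(\tilde S)$ and $\NS(\tilde S)$. By Corollary \ref{universal} it lies within $3F_1$ of $Y_\pi$. The curve graphs are hyperbolic with a universal constant \cite{Aougab,Bowditch}, so by \eqref{fellow} every geodesic $[u,v]$ is universally close to this path.
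\end{proof}

\section{Covers of surfaces of genus one}\label{torussec}

When $S$ has genus one, the degree is not bounded in terms of $h$. We prove the following instead.

\begin{thm}\label{genusone}
There is a universal constant $F_2$ such that, if $\genus(S)=1$ and $W$ is a width constant for genus $h$, then $Y_\pi$ is $F_2(1+\log_{2h}W)$-quasiconvex.
\end{thm}

Here is an outline. We consider a path running along $a$ and a path running along $b$, and assign a size to this pair. If the size is at least a definite fraction of $k$, then a bounded number of lifts of the two paths contain a nonseparating curve. This curve is close to $[\tilde a,\tilde b]$ by Corollary \ref{corns}. If the size is at most a small fraction of $k$, then the paths have small diameter in a suitable flat metric, and a wide cylinder shows that the same curve is close to $Y_\pi$. We then shorten one path and lengthen the other, keeping the size in the range where both conclusions hold.

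Put
\[\sigma=\frac{k}{60000\,W^2},\qquad r=\lceil120000\,W^2\rceil,\qquad n=4r,\qquad\lambda=\lambda_h(n).\]
The number $\lambda$ is at most a universal multiple of $1+\log_{2h}W$. If $\sigma<2$, then $k\leq n$ and Theorem \ref{genusone} follows from Theorem \ref{liftgeo}. We assume from now on that $\sigma\geq2$.

Fix nonseparating simple closed geodesics $a,b$ on $S$, lifts $\tilde a,\tilde b$, and a geodesic $[\tilde a,\tilde b]$. If $a$ and $b$ are equal or disjoint, then $d(\tilde a,\tilde b)\leq1$ and there is nothing to prove. So suppose that they cross in $q\geq1$ points. Put $A=\pi^{-1}(a)$ and $B=\pi^{-1}(b)$, and regard $A\cup B$ as a graph with vertex set $A\cap B$. Apply Construction \ref{closing} with $K=a\cup b$. The resulting surface $T$ is a torus.

\subsection{The size of a pair of paths}

Let $\hat T$ be the universal cover of $T$. We write the action of the deck group $\Gamma=H_1(T;\Z)$ additively. Choose a point $o\in\hat T$ above a point of $a\cap b$, and let $\hat a,\hat b$ be the lines through $o$ which cover $a,b$. The points above $a\cap b$ divide these lines into edges. Distinct translates of $\hat a$ are disjoint, and the stabilizer of $\hat a$ is generated by $[a]$, which moves it along itself by $q$ edges. The same holds for $\hat b$.

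Orient $a$ and $b$. For integers $i,j\geq0$, let $\alpha_i\subset\hat a$ and $\beta_j\subset\hat b$ be the arcs which start at $o$ and run forward over $i$ and $j$ edges respectively. Define
\[\Delta(i,j)=\{v\in\Gamma:(\alpha_i+v)\cap\beta_j\neq\emptyset\},\qquad s(i,j)=|\Delta(i,j)|.\]
The \emph{size} $s$ is nondecreasing in each variable, and
\[s(i,0)=\lfloor i/q\rfloor+1,\qquad s(0,j)=\lfloor j/q\rfloor+1.\]
The set $\beta_{j+1}\setminus\beta_j$ contains just one point above $a$, and this point lies in at most $s(i,0)$ translates of $\alpha_i$. This and the symmetric observation give
\begin{equation}\label{doubling}
s(i,j+1)\leq2s(i,j),\qquad s(i+1,j)\leq2s(i,j).
\end{equation}

For each $v\in\Delta(i,j)$, choose a path $\gamma_v$ from $o$ to $o+v$ which follows $\beta_j$ to a point of $\alpha_i+v$ and then follows $\alpha_i+v$ back to $o+v$. It projects to a loop in $T$ of class $v$.

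The arcs $\alpha_i$ and $\beta_j$ project to paths in $a\cup b\subset S$, which need not be embedded. Each of these two paths has $k$ lifts to $\tilde S$. We call the images of these lifts the \emph{pieces} of $(i,j)$. Each piece lies in $A$ or in $B$.

\begin{defn}
A closed edge path in $A\cup B$ is \emph{$(i,j)$-admissible} if it can be cut cyclically into at most $n$ edge paths, each contained in a piece of $(i,j)$. Let $\PP(i,j)$ be the set of nonseparating curves in $\tilde S$ which are $(i,j)$-admissible.
\end{defn}

The sets $\PP(i,j)$ increase with $i$ and with $j$. Their elements are $2l$-corns between $A$ and $B$ with $l\leq n$.

\subsection{Large pairs produce nonseparating curves}

\begin{lem}\label{nonempty}
If $s(i,j)\geq\sigma$, then $\PP(i,j)$ is nonempty.
\end{lem}

\begin{proof}
Finite nonempty sets $X,X'\subset\Z^2$ satisfy $|X+X'|\geq|X|+|X'|-1$, as one sees by ordering $\Z^2$ lexicographically. So the number of distinct sums of $r$ elements of $\Delta(i,j)$ is at least
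\[r(s(i,j)-1)+1\geq r\sigma/2+1>k.\]
Represent each sum by a product of $r$ of the projected loops $\gamma_v$, and lift all these products to $\tilde S$ from the same starting point. Two of the lifts have the same endpoint. One followed by the reverse of the other is a closed path made of at most $4r=n$ subpaths of pieces, so it is admissible. Its projection is nonzero in $H_1(T;\Z)$, so it is nonzero in $H_1(\Sigma;\Z)$.

Among all admissible closed paths which are nonzero in $H_1(\Sigma;\Z)$, choose one with the fewest edges. If it visits a vertex twice, split it there into two shorter closed paths. Both are admissible. Indeed, each of the original subpaths contributes at most one subpath to each of them: if it contributes both an initial and a terminal segment, these are joined at the repeated vertex and lie in the same piece. One of the two closed paths is nonzero in homology, contradicting our choice. The chosen path is therefore a simple closed curve, and it is nonseparating.
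\end{proof}

\subsection{Small pairs produce curves close to lifts}

The next lemma is in the spirit of the convexity properties of lifted arcs used by Misiurewicz--Ziemian in rotation theory \cite{MZ}. We give a direct proof.

\begin{lem}\label{flat}
Let $U=\alpha_i\cup\beta_j$, and suppose that its image $G\subset a\cup b$ has rank $2$. Then $T$ has a smooth flat metric of area at least $1/(6s(i,j))$ for which $U\subset\hat T$ has diameter less than $20$.
\end{lem}

\begin{proof}
Write $\Delta=\Delta(i,j)$ and $s=|\Delta|$.

\medskip\noindent\textbf{Step 1 --- Coordinates on $T$}

Let $\hat\tau=\alpha_{\min\{i,q-1\}}$. Its image $\tau\subset T$ is an embedded arc or a point, and it contains every point of $a\cap b$ lying in the image of $\alpha_i$. Hence $G\setminus\tau$ is a disjoint union of embedded arcs, which we call \emph{strands}. They are subarcs of $b$, together with $a\setminus\tau$ when $i\geq q$. Each strand has one or both of its ends on $\tau$. Let $D$ be a small closed disk neighborhood of $\tau$ which meets the strands only in short segments at these ends.

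Since $G$ has rank $2$, there are strands $\ell_1,\ell_2$ which close up through $\tau$ to loops with independent homology classes. These loops have nonzero algebraic intersection, so the ends of $\ell_1$ and $\ell_2$ alternate around $\partial D$. A neighborhood of $D\cup\ell_1\cup\ell_2$ is thus a one-holed torus, with a disk as complement. We may therefore identify $T$ smoothly with $\R^2/\Z^2$ so that $D$ is the round disk of radius $1/4$ about the origin, and $\ell_1\setminus D$ and $\ell_2\setminus D$ are the parts of the two coordinate circles outside $D$. Identify $\hat T$ with $\R^2$ and $\Gamma$ with $\Z^2$, with $\hat\tau$ in the disk about $0$.

Outside $D$, no strand crosses a coordinate circle. So the part of a lifted strand outside the lifts of $D$ lies in one closed square of the integer grid. Put $Q=[-5/4,5/4]^2$. Then a lifted strand with an end on $\hat\tau+v$ lies in $v+Q$.

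Both $\alpha_i$ and $\beta_j$ start on $\hat\tau$ and run along translates of $\hat\tau$ and lifted strands. If $\beta_j$ meets $\hat\tau+v$, then $v\in\Delta$. If $\alpha_i$ meets $\hat\tau+v$, then it contains $o+v$, so $-v\in\Delta$. It follows that
\begin{equation}\label{contain}
\beta_j\subset\Delta+Q,\qquad\alpha_i\subset-\Delta+Q.
\end{equation}
Moreover, each of $\ell_1,\ell_2$ has a lift contained in $\alpha_i$ or in $\beta_j$. Looking at the two ends of these lifts shows that the standard basis vectors $e_1,e_2$ belong to $\Delta-\Delta$.

\medskip\noindent\textbf{Step 2 --- The metric}

Choose $v_1,v_2\in\Delta$ maximizing $M=|\det(v_1,v_2)|$. Since $\Delta$ spans $\R^2$, we have $M\geq1$. Give $\R^2$ the Euclidean norm in which $v_1,v_2$ are orthonormal. The induced flat metric on $T$ has area $1/M$.

By Cramer's rule, the coordinates of any element of $\Delta$ in the basis $v_1,v_2$ have absolute value at most one. So elements of $\Delta$ have norm at most $\sqrt2$. Hence $e_1,e_2$ have norm at most $2\sqrt2$, and points of $Q$ have norm at most $5\sqrt2$. By \eqref{contain}, the diameter of $U$ is at most $12\sqrt2<20$.

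\medskip\noindent\textbf{Step 3 --- The area}

It remains to show that $M\leq6s$. The lattice $\Lambda=\Z v_1+\Z v_2$ has index $M$ in $\Z^2$. The paths $\gamma_{v_1},\gamma_{v_2}$ project to loops in $\R^2/\Lambda$ which lie in the image of $U$ and form a homology basis. Every translate of the second loop meets the first. So every coset of $\Lambda$ in $\Z^2$ contains an element $z$ with $U\cap(U+z)\neq\emptyset$.

We count such $z\in\Z^2$. There are $2\lfloor i/q\rfloor+1<2s$ elements for which $\alpha_i$ meets $\alpha_i+z$, and likewise fewer than $2s$ for which $\beta_j$ meets $\beta_j+z$. All the others lie in $\Delta\cup(-\Delta)$. Hence $M\leq6s$.
\end{proof}

\begin{lem}\label{nearlift}
If $s(i,j)\leq4\sigma$, then there is a vertex $z$ of $Y_\pi$ such that $d(c,z)\leq\lambda+1$ for all $c\in\PP(i,j)$.
\end{lem}

\begin{proof}
Let $G$ be the image of $\alpha_i\cup\beta_j$ in $S$. If $\rk(G)<2$, then Lemma \ref{rank}(i) gives a nonseparating curve in $S$ disjoint from $G$. Any lift $z$ of it misses every piece, and we are done.

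Otherwise, pull the metric of Lemma \ref{flat} back to $\Sigma$. This makes $\Sigma$ a translation surface of genus $h$ and area at least $k/(24\sigma)=2500\,W^2$. So it contains a cylinder $(\R/L\Z)\times(0,50)$. Let $x^u$ be the closed geodesic at height $u$ in this cylinder. It covers a closed geodesic of the flat torus $T$, which is necessarily simple and nonseparating. By Sard's theorem, for almost every $u$ this geodesic of $T$ is transverse to $a$ and $b$, and misses both $a\cap b$ and the added points. For such $u$, the curve $x^u$ is a lift of a nonseparating curve of $S$. Choose two such heights $u\in(24,26)$ and $u'\in(47,50)$, and put $x=x^u$ and $z=x^{u'}$.

A piece which meets $x$ is disjoint from $z$. Indeed, the path defining the piece develops into the plane as a translate of $\alpha_i$ or $\beta_j$, which has diameter less than $20$. So it cannot leave the part of the cylinder between heights $u-20$ and $u+20$.

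Let $c\in\PP(i,j)$, and cut it into at most $n$ edge paths contained in pieces. The cutting points lie in $A\cap B$, so they are not on $x$. Shortening the edge paths slightly gives disjoint closed arcs of $c$ whose union contains $x\cap c$. Apply Proposition \ref{key} in $\tilde S$ to obtain a nonseparating curve $y$ with $d(y,c)\leq\lambda$. Either $y=x$, or $y$ lies in the union of $x$ and a piece meeting $x$. In both cases $y$ is disjoint from $z$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{genusone}]
We construct a sequence of pairs $(i,j)$. Start at a pair $(i_0,0)$ with $s(i_0,0)=\lceil\sigma\rceil$. From a pair $(i,j)$ with $i>0$, move to $(i-1,j)$ if $s(i,j)\geq2\sigma$, and to $(i,j+1)$ otherwise. By \eqref{doubling} and monotonicity, every pair visited satisfies
\[\sigma\leq s(i,j)\leq4\sigma.\]
Since $s(i,j)\geq s(0,j)>j/q$, the index $j$ stays bounded. So the process ends, at a pair with $i=0$.

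Let $\PP_0,\ldots,\PP_N$ be the corresponding sets of curves. By Lemma \ref{nonempty} we can choose $c_m\in\PP_m$ for each $m$. Of any two consecutive sets one contains the other, so Lemma \ref{nearlift} gives
\[d(c_m,c_{m+1})\leq2\lambda+2,\qquad d(c_m,Y_\pi)\leq\lambda+1.\]
Since $\beta_0$ and $\alpha_0$ are points, $c_0$ is a component of $A$ and $c_N$ is a component of $B$. Thus $d(\tilde a,c_0)\leq1$ and $d(c_N,\tilde b)\leq1$.

Put $R=2\lambda+C+2\delta+2$. By Corollary \ref{corns}, each $c_m$ is within $R$ of $[\tilde a,\tilde b]$. Lemma \ref{shadow}, applied to $\tilde a,c_0,\ldots,c_N,\tilde b$, now gives
\[[\tilde a,\tilde b]\subset B_{3R+\lambda+1}(Y_\pi).\]
The radius is at most a universal multiple of $1+\log_{2h}W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\genus(S)\geq2$, both parts follow from Corollary \ref{universal}. Suppose that $\genus(S)=1$. Theorem \ref{genusone} with $W=2^{2^{16h}}$ gives the first bound in (ii), and Theorem \ref{liftgeo} gives the second. For a regular cover, (i) follows from Corollary \ref{universal} if $h\geq2$, and from (ii) if $h=1$.
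\end{proof}

\section{The logarithmic bound for $2k$-corns is optimal}\label{sharpsec}

We finish the proof of Theorem \ref{cornthm} with an example. In the torus $\R^2/\Z^2$, consider the graphs of the four functions
\[0,\qquad\tfrac12+\tfrac38\sin2\pi t,\qquad\tfrac34\sin2\pi t,\qquad\tfrac12+\tfrac34\sin2\pi t.\]
Call the first curve $a$ and the last curve $b$. The difference of two consecutive functions is never an integer, so consecutive curves are disjoint. Form $S$ by removing a point from each complementary region of $a\cup b$, avoiding these four curves and the vertical circle $\{t=0\}$. By the bigon criterion $a$ and $b$ are in minimal position in $S$, so the pair is ambient isotopic to the pair of its geodesic representatives.

Let $t_0\in(0,1/4)$ satisfy $\sin2\pi t_0=2/3$. The curves $a$ and $b$ meet in four points, at $t=\pm t_0$ and $t=1/2\pm t_0$. Their arcs over $[-t_0,t_0]$ form a bicorn $c$ of homology class $(0,1)$.

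For $m\geq1$ define coprime integers $p,k$ by
\[\begin{pmatrix}p\\k\end{pmatrix}=\begin{pmatrix}1&1\\1&2\end{pmatrix}^m\begin{pmatrix}1\\0\end{pmatrix}.\]
Let $\tilde S\to S$ be the degree $k$ cover induced by the sublattice $\Lambda\subset\Z^2$ with basis $(k,0),(p,1)$. It has genus one. Each of $(1,0)$ and $(0,1)$ generates $\Z^2/\Lambda$, so $a,b,c$ have connected preimages $\tilde a,\tilde b,\tilde c$. Thus $\tilde c$ is a nonseparating $2k$-corn between $\tilde a$ and $\tilde b$. Lifting the four graphs shows that $d(\tilde a,\tilde b)\leq3$.

Filling in the punctures defines a $1$-Lipschitz map from $\NS(\tilde S)$ to the Farey graph. In the chosen basis of $\Lambda$, it sends $\tilde a$ to $(1,0)$ and $\tilde c$ to $(-p,k)$. By reflection, these are as far apart as $(1,0)$ and $(p,k)$. A hyperbolic element of $\mathrm{SL}(2,\Z)$ has positive translation length on the Farey graph, so this distance is at least $\epsilon m$ for a fixed $\epsilon>0$. Since $k\leq3^m$, we obtain
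\[d(\tilde c,[\tilde a,\tilde b])\geq\epsilon\log_3k-3.\]
Successive values of $k$ differ by a factor of at most $3$. Hence the best bound in Theorem \ref{cornthm} that is valid for all surfaces has order exactly $\log k$. \qed

\begin{rem}\label{stray}
The vertical circle $c'=\{t=0\}$ meets each of $a$ and $b$ once, so $a,c',b$ is a geodesic of $\NS(S)$. The lift of $c'$ has the same image in the Farey graph as $\tilde c$. So the logarithm in Theorem \ref{liftgeo} cannot be removed in genus one, even for cyclic covers, although $Y_\pi$ is universally quasiconvex for such covers by Theorem \ref{main}.
\end{rem}

\end{document}
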